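# The spectral theorem for definitizable products: an exact criterion and optimal bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azizov, Denisov and Philipp proved that a product $AG$ of selfadjoint operators has a spectral function with finitely many singularities if $\rho(AG)$ and $\rho(GA)$ are non-empty and $Gp(AG)\ge0$ for a real polynomial $p\ne0$. We weaken the hypotheses to two conditions that are necessary and sufficient for a quantitative form of this conclusion, in any Banach space. Under the original hypotheses we obtain a Borel functional calculus, an expansion theorem, and the bound
$$\|(AG-z)^{-1}\|\le C\,\frac{(1+|z|)^{\deg p+2}}{|z\,p(z)|\,|\operatorname{Im}z|}.$$
For every $p$, a single product attains this bound, up to a constant, at all non-real $z$ with $p(z)\neq 0$.

## 1. Background and results

### Previous work

Langer [L] proved that a definitizable selfadjoint operator in a Krein space has a spectral function with finitely many singularities. Functional calculi for these operators were developed by Jonas [J], Dritschel [Dr], Georgescu, Gérard and Häfner [GGH], and Kaltenbäck and Pruckner [KP]. In this theory the Gram operator $G$ is bounded and boundedly invertible.

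For arbitrary selfadjoint $A,G$ in a Hilbert space, the best result I know is due to Azizov, Denisov and Philipp [ADP, Theorems 4.4 and 4.6]. They assume, for a real polynomial $p\neq0$ of degree $d$, that
$$\rho(AG)\ne\emptyset,\quad \rho(GA)\ne\emptyset,\quad (p(AG)x,Gx)\ge0\ \text{ on }\operatorname{dom}(AG)^{\max\{1,d\}}. \tag{1}$$
They conclude that the non-real spectrum of $AG$ consists of finitely many poles, that the real spectrum is of definite type outside a finite set, and that $AG$ has a spectral function with these exceptional points as critical points. They give no functional calculus and no bounds at the critical points or at infinity.

For a bounded, possibly non-invertible Gram operator, [LMM] and [PT] construct local spectral functions on intervals whose sign type is assumed known. Products of two non-negative operators are studied in [CDMM] and [BH].

### Setting

Let $X$ be a complex Banach space and $X^*$ the space of bounded conjugate-linear functionals, with $\langle\varphi,x\rangle=\varphi(x)$. A Hilbert space is identified with its $X^*$. The letters $C,\delta$ denote positive constants.

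A **symmetric system** $(T,G)$ consists of

- a closed, densely defined operator $T$ in $X$ with $\mu,\bar\mu\in\rho(T)$ for some $\mu\notin\mathbb R$, and
- a linear map $G:\operatorname{dom}T\to X^*$, bounded in the graph norm,

such that the form $[x,y]=\langle Gx,y\rangle$, defined for $x\in\operatorname{dom}T$ and $y\in X$, is Hermitian on $\operatorname{dom}T$ and satisfies $[Tx,y]=[x,Ty]$ on $\operatorname{dom}T^2$.

For example, take $T=AG$ with $A,G$ merely symmetric in a Hilbert space, $T$ densely defined and $\mu,\bar\mu\in\rho(T)$. The bound on $G$ then follows from the closed graph theorem.

Put $R=(T-\mu)^{-1}$. We use two conditions, neither of which depends on $\mu$.

**(P)** For some real polynomial $p\ne0$ of degree $d$ and some $m>d$, the form $[p(T)x,y]$ on $\operatorname{dom}T^m$ has a finite number $\kappa$ of negative squares.

**(D)** For some real polynomial $q\ne0$ and some $n\ge\deg q$,
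$$\|q(T)R^nx\|\le C\|Gx\|\qquad(x\in\operatorname{dom}T).$$

In a Krein space (D) holds with $q=1$, $n=0$. We shall see that (1) implies (D) with $q(t)=t$, $n=1$.

### The calculus

Write $t$ for the independent complex variable and $f^\#(t)=\overline{f(\bar t)}$. Let $\mathcal R$ be the algebra of rational functions that are bounded at infinity and have no poles except possibly $\mu,\bar\mu$.

Let $Q\ne0$ be a real polynomial with complex zero set $Z$, and let $N\ge\deg Q$. Moving $\mu$ slightly, assume $\mu\notin Z$. Put
$$r(t)=\frac{Q(t)}{(t-\mu)^N},\qquad w(z)=\frac{|Q(z)|}{(1+|z|)^N},\qquad w_\Delta=\inf_\Delta w .$$

A *symbol* is a Borel function on $\mathbb R$ together with a holomorphic germ at each point of $Z\setminus\mathbb R$. Rational functions carry their own germs. Functions given only on $\mathbb R$, such as indicators $1_\Delta$, are given zero germs. Let $\mathcal B$ be the algebra of symbols that are bounded on $\mathbb R$ and continuous at the points of $Z\cap\mathbb R$. Set $\mathcal F=\mathcal R+r\mathcal B$.

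A **$(Q,N)$-calculus** for $T$ is an algebra homomorphism $\mathcal F\to B(X)$, $f\mapsto f(T)$, that extends the rational calculus on $\mathcal R$ and satisfies
$$\|(rg)(T)\|\le C\sup_{\mathbb R}|g|\qquad(g\in\mathcal B). \tag{2}$$

A bounded Borel set $\Delta\subset\mathbb R$ is *admissible* if its boundary in $\mathbb R$ misses $Z$, and *regular* if its closure misses $Z$. For admissible $\Delta$, Lemma 5 below shows that $1_\Delta$ and $(t-\mu)1_\Delta$ lie in $\mathcal F$. Thus $E(\Delta)=1_\Delta(T)$ is a projection with range in $\operatorname{dom}T$.

### Results

**Theorem 1 (exact criterion).** *For a symmetric system $(T,G)$ the following are equivalent.*

(i) *Conditions* (P) *and* (D) *hold.*

(ii) *For some $Q,N$, the operator $T$ has a $(Q,N)$-calculus with two properties. First,*
$$[f(T)x,y]=[x,f^\#(T)y]\qquad(f\in\mathcal F,\ x\in\operatorname{dom}T,\ y\in X). \tag{3}$$
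*Second, there are $M\ge0$, $\delta>0$ and a sign $\varepsilon_J$ for each component $J$ of $\mathbb R\setminus Z$ such that*
$$\varepsilon_J[x,x]\ge\delta\,w_\Delta^M\|x\|^2\qquad(\emptyset\neq\Delta\subset J\text{ regular},\ x\in E(\Delta)X). \tag{4}$$

*If* (i) *holds with $\kappa=0$, one can take*
$$Q=pq,\qquad N=n+2\lceil (d+1)/2\rceil,\qquad M=2,\qquad\varepsilon_J=\operatorname{sign}p|_J,$$
*and the following also hold.*

(a) *$\sigma(T)\subset\mathbb R\cup Z$, and $\|(T-z)^{-1}\|\le C/(w(z)|\operatorname{Im}z|)$ for $z\notin\mathbb R\cup Z$. In particular, the non-real spectral points are poles.*

(b) *$\|E(\Delta)\|\le C/w_\Delta$ for regular $\Delta$.*

(c) *On admissible sets, $E$ is multiplicative and strongly countably additive. It commutes with every bounded operator that commutes with $R$, and*
$$\sigma(T|E(\Delta)X)\subset\overline{\sigma(T)\cap\Delta},\qquad \sigma(T|(I-E(\Delta))X)\subset\overline{\sigma(T)\setminus\Delta}.$$

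(d) *Every $\lambda\in\sigma(T)\setminus Z$ is of definite type: if $\|x_k\|=1$ and $(T-\lambda)x_k\to0$, then $\liminf p(\lambda)[x_k,x_k]>0$.*

(e) *If $E_0$ is the Riesz projection of the non-real spectrum, then*
$$x=E_0x+\lim_{\alpha,\beta\to\infty}E([-\alpha,\beta])x\qquad(x\in\operatorname{dom}T^{N-\deg Q}).$$

*If $\kappa>0$, the same holds with $p$ replaced by $pq_1q_1^\#$, for some polynomial $q_1\neq0$ of degree at most $\kappa$.*

In Hilbert space this accounts for every operator with such a calculus.

**Corollary 2.** *Let $T$ be closed and densely defined in a Hilbert space, with $\mu,\bar\mu\in\rho(T)$ for some non-real $\mu$. Then $T$ has a $(Q,N)$-calculus for some $Q,N$ if and only if there is a bounded $G\ge0$ such that $(T,G)$ is a symmetric system satisfying* (D).

For the products of [ADP] we determine the optimal weight.

**Theorem 3 (products).** *Let $A,G$ be selfadjoint and satisfy* (1). *Then $T=AG$ has a calculus satisfying* (3), (4) *with $M=2$, and* (a)–(e), *where*
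$$Q(t)=t\,p(t),\qquad N=d+2,\qquad w(z)=\frac{|z\,p(z)|}{(1+|z|)^{d+2}}.$$
*In particular, the expansion* (e) *converges for every $x\in\operatorname{dom}AG$.*

**Theorem 4 (optimality).** *For every real polynomial $p\ne0$ there are selfadjoint $A,G$ satisfying* (1) *such that, in the notation of Theorem 3,*
$$\|(AG-z)^{-1}\|\ge\frac{\delta}{w(z)|\operatorname{Im}z|},\qquad \|E(\Delta)\|\ge\frac\delta{w_\Delta}$$
*for all $z\notin\mathbb R\cup Z$ and all non-empty regular open intervals $\Delta$.*

**What is new.** Theorem 1 needs no Hilbert space, no selfadjoint factors and no assumption on $\rho(GA)$. It allows finitely many negative squares, and it has a converse. Section 7 gives a product of two non-negative selfadjoint operators that it covers but that is not similar to any product satisfying (1).

In Theorem 3, the location of the spectrum, the sign types and the existence of $E$ are from [ADP]. That paper also shows that points of $Z$ of definite type or in $\rho(T)$ may be allowed as boundary points. The calculus, the bounds, the expansion and Theorem 4 are new.

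The auxiliary Hilbert space and the formula for the calculus in Section 3 follow [Dr] and [KP]. There the map back to $X$ is a Krein space adjoint, which is unavailable here. Condition (D) supplies a substitute.

## 2. Preliminaries

Put
$$u=\frac1{t-\mu},\qquad c=\frac{t-\bar\mu}{t-\mu}=1+(\mu-\bar\mu)u,\qquad b=(t-\mu)(t-\bar\mu).$$
Then $c^\#=c^{-1}$ and $\mathcal R=\mathbb C[u,u^\#]=\mathbb C[c,c^{-1}]$. Also $r^\#=c^{-N}r$, so $\mathcal F^\#=\mathcal F$. Since $c$ maps $\widehat{\mathbb R}=\mathbb R\cup\{\infty\}$ homeomorphically onto the unit circle, $\mathcal R$ is dense in $C(\widehat{\mathbb R})$.

**Lemma 5.** *Let $f$ be a symbol that is bounded on $\mathbb R$ and agrees with a rational function near each point of $(Z\cap\mathbb R)\cup\{\infty\}$ in $\widehat{\mathbb R}$. Then $f\in\mathcal F$.*

*Proof.* By Hermite interpolation in the coordinate $u$, some polynomial $f_0$ in $u$ has the same $N$-jet as $f$ at each point of $Z\cup\{\infty\}$. All zeros of $r$ lie in this set and have order at most $N$. Hence $(f-f_0)/r$, extended by continuity, belongs to $\mathcal B$. ∎

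**Lemma 6.** *Suppose $T$ has a $(Q,N)$-calculus. Let $z\in\mathbb C$ and $\chi,e\in\mathcal F$ satisfy $\chi^2=\chi$, $\chi e=e$ and $(t-z)e=\chi$. Then $z\in\rho(T|\chi(T)X)$, and the resolvent is the restriction of $e(T)$.*

*Proof.* We have $e=u(\chi+(z-\mu)e)$. So $e(T)$ maps into $\operatorname{dom}T$ and $(T-z)e(T)=\chi(T)$. As $e(T)$ commutes with $R$, also $e(T)(T-z)\subset\chi(T)$. ∎

Now let $(T,G)$ be a symmetric system. For $x,y\in\operatorname{dom}T$ put $x'=Rx$ and $y'=(T-\bar\mu)^{-1}y$. Then
$$[Rx,y]=[x',(T-\bar\mu)y']=[(T-\mu)x',y']=[x,u^\#(T)y].$$
The same holds with $\mu$ and $\bar\mu$ exchanged. By continuity in $y$ and iteration, **(3) holds for all $f\in\mathcal R$**.

Assume (P), and define
$$a=\lceil(d+1)/2\rceil,\qquad s=p/b^a,\qquad P=G\,s(T).$$
Since $s\in u\mathcal R$, the map $P:X\to X^*$ is bounded. By the rational case of (3), the form $\langle Px,y\rangle$ is Hermitian, is preserved by $c(T)$, and satisfies
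$$\langle Px,x\rangle=[p(T)R^ax,R^ax]\qquad(x\in\operatorname{dom}T^m). \tag{5}$$
The space $\operatorname{dom}T^m=R^mX$ is dense, because $R$ has dense range. Hence this form has at most $\kappa$ negative squares on $X$.

The next lemma adapts the classical argument that selfadjoint operators in Pontryagin spaces are definitizable; see [L].

**Lemma 7.** *There is a polynomial $q_1\ne0$ of degree at most $\kappa$ such that $pq_1q_1^\#$ satisfies* (P) *with no negative squares.*

*Proof.* We use three standard facts (see [B], especially Chapter IX). A non-degenerate Hermitian space with $k<\infty$ negative squares is dense in a Pontryagin space $\Pi$ of negative index $k$. An isometry between dense subspaces of $\Pi$ extends to a unitary operator. Every unitary operator in $\Pi$ has a non-positive invariant subspace of dimension $k$.

Apply these to $X$ with the form $\langle P\cdot,\cdot\rangle$, modulo its isotropic part. Here $k\le\kappa$, and $c(T)$ induces a unitary $W$ with such a subspace $\mathcal L$. The orthogonal companion of $\mathcal L$ is non-negative, since otherwise $\Pi$ would contain a non-positive subspace of dimension $k+1$.

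Let $\theta$ be the characteristic polynomial of $W^{-1}|\mathcal L$. The adjoint of $\theta^\#(W)$ is $\theta(W^{-1})$, which annihilates $\mathcal L$. So the range of $\theta^\#(W)$ is non-negative. Write $\theta^\#(c)=q_1u^k$, where $q_1\neq 0$ and $\deg q_1\le k$. We obtain
$$\big[(pq_1q_1^\#/b^{a+k})(T)x,x\big]\ge0\qquad(x\in X).$$
For $x\in\operatorname{dom}T^{m+2k}$ the left side equals $[(pq_1q_1^\#)(T)y,y]$ with $y=R^{a+k}x$, as in (5). These $y$ fill $\operatorname{dom}T^{m+a+3k}$. ∎

## 3. Construction of the calculus

Assume (P) with $\kappa=0$. Let $K$ be the Hilbert space obtained from $(X,\langle P\cdot,\cdot\rangle)$ by factoring out null vectors and completing. The canonical map $U:X\to K$ is bounded and has dense range, and
$$\langle Px,y\rangle=(Ux,Uy),\qquad \|Px\|\le\|U\|\,\|Ux\|. \tag{6}$$

**Proposition 8.** *Suppose that $p$ divides $Q$ and that*
$$\|r(T)x\|\le C\|Ux\|\qquad(x\in X). \tag{7}$$
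*Then $T$ has a $(Q,N)$-calculus satisfying* (3), (4) *with $M=2$ and $\varepsilon_J=\operatorname{sign}p|_J$, and* (a)–(e).

*Proof.* **Step 1: the homomorphism.** The operator $c(T)$ induces a unitary operator on $K$. Transport its spectral measure by $c$ to a spectral measure $F$ on $\widehat{\mathbb R}$, and put $\pi(g)=\int g\,dF$. Then $Uf(T)=\pi(f)U$ for $f\in\mathcal R$. In particular $\pi(u)$ has dense range, so $F(\{\infty\})=0$.

By (7) there is a bounded $V:K\to X$ with $VU=r(T)$. Checking on the range of $U$ gives
$$UV=\pi(r),\qquad V\pi(f)=f(T)V\quad(f\in\mathcal R).$$
For bounded Borel $g$ on $\mathbb R$ put $\Phi(g)=V\pi(g)U$. Then, for $f\in\mathcal R$,
$$\Phi(f)=(rf)(T),\qquad f(T)\Phi(g)=\Phi(g)f(T)=\Phi(fg),\qquad \Phi(g)\Phi(g')=\Phi(rgg'). \tag{8}$$
For $f=f_0+rg$ with $f_0\in\mathcal R$ and $g\in\mathcal B$, define
$$f(T)=f_0(T)+\Phi(g).$$

To see that this is well defined, suppose $f_0+rg=0$. The rational function $h=f_0/r$ equals $-g$ on $\mathbb R\setminus Z$ and as a germ at each point of $Z\setminus\mathbb R$. It therefore has no pole on $\widehat{\mathbb R}\cup Z$, so $h\in\mathcal R$. By continuity $g=-h$ on all of $\mathbb R$, and (8) gives $\Phi(g)=-f_0(T)$.

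Multiplicativity follows from (8), and (2) is immediate. Moreover,
$$Uf(T)=\pi(f)U\qquad(f\in\mathcal F). \tag{9}$$

**Step 2: symmetry and commutation.** Fix $x=Rx'$ and $y\in X$. Each of
$$[\Phi(g)x,y]=\langle GRV\pi(g)Ux',y\rangle\qquad\text{and}\qquad[x,\Phi(c^{-N}\bar g)y]$$
is the integral of $g$ against a complex measure on $\widehat{\mathbb R}$. They agree for $g\in\mathcal R$, by the rational case of (3) and $r^\#=c^{-N}r$. As $\mathcal R$ is dense in $C(\widehat{\mathbb R})$, they agree for all bounded Borel $g$. This proves (3).

If a bounded operator $B$ commutes with $R$, it commutes with $c(T)^{\pm1}$, and hence with $\Phi(g)$ for $g\in\mathcal R$. The same uniqueness of measures shows that it commutes with every $\Phi(g)$, and so with the whole calculus.

**Step 3: (a) and (b).** For $z\notin\mathbb R\cup Z\cup\{\mu\}$ write
$$\frac1{t-z}=\frac1{r(z)}\Big(h_z+\frac r{t-z}\Big),\qquad h_z=\frac{r(z)-r}{t-z}.$$
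We have $r=\varrho(u)$ for a polynomial $\varrho$, and $u(z)-u=(t-z)u(z)u$. Hence
$$h_z=u(z)\,u\,\frac{\varrho(u(z))-\varrho(u)}{u(z)-u},$$
where the last factor is a polynomial in $u(z)$ and $u$. Thus $1/(t-z)\in\mathcal F$, and $z\in\rho(T)$ by Lemma 6.

Fix a small closed disc about $\mu$ inside $\rho(T)$. Outside this disc,
$$\|h_z(T)\|\le C|u(z)|\le C/|\operatorname{Im}z|,\qquad |r(z)|\ge\delta w(z).$$
Together with (2), this gives the bound in (a). On the disc that bound is trivial. Statement (b) follows from $E(\Delta)=\Phi(1_\Delta/r)$.

**Step 4: (c).** Multiplicativity and finite additivity are clear, and commutation was shown in Step 2. Suppose an admissible $\Delta$ is the disjoint union of admissible sets $\Delta_j$. The sets $\Delta^{(k)}=\Delta\setminus\bigcup_{j\le k}\Delta_j$ are admissible and decrease to $\emptyset$. For large $k$ they miss $Z$ and are therefore regular. So $E(\Delta^{(k)})=V\pi(1_{\Delta^{(k)}}/r)U\to0$ strongly.

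Next we show that $F(\mathbb R\cap\rho(T))=0$. For non-real $z$ near a point $\lambda\in\mathbb R\cap\rho(T)$, (9) gives
$$\int\frac{d(F(t)Ux,Ux)}{|t-z|^2}=\|U(T-z)^{-1}x\|^2\le C\|x\|^2 .$$
Let $I$ be a short interval near $\lambda$, and let $z$ be its midpoint plus $i|I|$. We get $(F(I)Ux,Ux)\le C|I|^2\|x\|^2$. Subdividing $I$ shows that $F(I)=0$.

Now let $(\chi,\Omega)$ be either $(1_\Delta,\Delta)$ or $(1-1_\Delta,\mathbb C\setminus\Delta)$, and let $z\notin\overline{\sigma(T)\cap\Omega}$. We must show that $z\in\rho(T|\chi(T)X)$. This is clear if $z\in\rho(T)$. Otherwise $z\notin\Omega$, and by (a) there are two cases.

- If $z\in Z$, then $\chi$ vanishes near $z$, since $\Delta$ is admissible.
- If $z\in\mathbb R\setminus Z$, choose a regular open interval $I\ni z$ that misses $\sigma(T)\cap\Omega$. Then $F(I\cap\Omega)=0$, so $(\chi1_I)(T)=\Phi(\chi1_I/r)=0$. We may therefore replace $\chi$ by $\chi(1-1_I)$, which vanishes near $z$.

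In both cases $\chi/(t-z)$, taken to be zero near $z$, lies in $\mathcal F$ by Lemma 5. Lemma 6 applies.

**Step 5: (4) and (d).** Let $\Delta\subset J$ be regular and $x\in E(\Delta)X$. As $p$ divides $Q$, the function $s$ has no zero on $\overline\Delta$. Put $y=(1_\Delta/s)(T)x$, so that $s(T)y=x$. By (6) and (9), $F(\Delta)Ux=Ux$ and
$$\varepsilon_J[x,x]=\varepsilon_J(Uy,Ux)=\int_\Delta\frac{d(F(t)Ux,Ux)}{|s(t)|}\ge\frac{\|Ux\|^2}{\sup_{\mathbb R}|s|}.$$
Also $\|x\|=\|V\pi(1_\Delta/r)Ux\|\le C\|Ux\|/w_\Delta$. This proves (4) with $M=2$.

For $x_k$ as in (d), the sequence $Gx_k$ is bounded, and $f(T)x_k-f(\lambda)x_k\to0$ for $f\in\mathcal R$. By (7),
$$s(\lambda)[x_k,x_k]=[x_k,s(T)x_k]+o(1)=\|Ux_k\|^2+o(1)\ge\delta|r(\lambda)|^2+o(1).$$
Since $s(\lambda)$ and $p(\lambda)$ have the same sign, (d) follows.

**Step 6: (e).** Let $\chi_0$ be the symbol that vanishes on $\mathbb R$ and has germ $1$ at each point of $Z\setminus\mathbb R$. By Lemmas 5 and 6, $T$ is bounded on $\chi_0(T)X$ with spectrum in $Z\setminus\mathbb R$, and has real spectrum on $\ker\chi_0(T)$. So $\chi_0(T)=E_0$.

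Put $\nu=N-\deg Q$. Then $u^\nu/r$ is bounded near infinity. For large $\alpha,\beta$,
$$\big(I-E_0-E([-\alpha,\beta])\big)R^\nu=\Phi\big(1_{\mathbb R\setminus[-\alpha,\beta]}\,u^\nu/r\big).$$
This tends strongly to $0$ by dominated convergence. ∎

## 4. Proofs of Theorem 1 and Corollary 2

**(i) implies (ii) and (a)–(e).** By Lemma 7 we may assume $\kappa=0$. Take $Q=pq$, $N=n+2a$ and $\mu\notin Z$. Then $r=c^a\,qu^n\,s$. By (D) and (6),
$$\|r(T)x\|\le C\|q(T)R^ns(T)x\|\le C\|Px\|\le C\|Ux\|.$$
Now apply Proposition 8.

**(ii) implies (i).** Choose an integer $\ell$ with $2\ell>N$. Let $v$ be a positive multiple of $Q/b^\ell$ with $|v|\le1$ on $\mathbb R$. Then $v=v^\#\in r\mathcal R$ and $v(\infty)=0$. For $j\ge0$ put
$$\Lambda_j=\{t\in\mathbb R:\ 2^{-j-1}<|v(t)|\le2^{-j}\},$$
and let $\mathcal I_j$ be the family of connected components of $\Lambda_j$. Since $v$ is rational, the cardinalities of the $\mathcal I_j$ are bounded. Each $\Delta\in\mathcal I_j$ is a regular interval, possibly a point, with $w_\Delta\ge\delta2^{-j}$.

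For $f\in v^2\mathcal R$ we have, in operator norm,
$$f(T)=\sum_{j\ge0}\ \sum_{\Delta\in\mathcal I_j}(f1_\Delta)(T). \tag{10}$$
Indeed, the remainder after the terms $j\le k$ is $(rg_k)(T)$, where $g_k=(f/r)(1-\sum_{j\le k}1_{\Lambda_j})\in\mathcal B$. As $f/r\in v\mathcal R$, we have $\sup_{\mathbb R}|g_k|\le C2^{-k}$, and (2) applies.

*Proof of* (D). Let $x\in\operatorname{dom}T$ and $\Delta\in\mathcal I_j$. By (4) and the symmetry of $E(\Delta)$,
$$\delta2^{-jM}\|E(\Delta)x\|^2\le\big|[E(\Delta)x,E(\Delta)x]\big|=\big|[x,E(\Delta)x]\big|\le\|Gx\|\,\|E(\Delta)x\|.$$
So $\|E(\Delta)x\|\le C2^{jM}\|Gx\|$. Fix an integer $k\ge M+2$. By (2), $\|(v^k1_\Delta)(T)\|\le C2^{-j(k-1)}$. Now (10) gives
$$\|v^k(T)x\|\le C\sum_{j\ge0}2^{-j(k-1-M)}\|Gx\|\le C\|Gx\|.$$
Since $c^{k\ell}v^k$ is a non-zero multiple of $Q^ku^{2k\ell}$, condition (D) holds with $q=Q^k$ and $n=2k\ell$.

*Proof of* (P). Choose a real polynomial $p_0$, of degree $d_0$, that has sign $\varepsilon_J$ on each component $J$. Put $f=p_0v^2/b^{d_0}$. For $x\in\operatorname{dom}T$ and $\Delta\in\mathcal I_j$ put
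$$y_\Delta=(|f|^{1/2}1_\Delta)(T)x\in E(\Delta)X,$$
and let $\varepsilon_\Delta$ be the sign of the component containing $\Delta$. By (3), (10) and (4),
$$[f(T)x,x]=[x,f(T)x]=\sum_j\sum_{\Delta\in\mathcal I_j}\varepsilon_\Delta[y_\Delta,y_\Delta]\ge0.$$
Here $f$ is a positive multiple of $p_0Q^2/b^{d_0+2\ell}$. Substituting $y=R^{d_0+2\ell}x$ as in (5) gives (P) with $p=p_0Q^2$, $\kappa=0$ and $m$ large. ∎

**Proof of Corollary 2.** If $G$ exists, apply Theorem 1 with $p=1$.

For the converse we use Dixmier's averaging method [Di]. Let $\Gamma$ be the multiplicative group of unimodular Borel functions on $\mathbb R$. It is abelian, so $\ell^\infty(\Gamma)$ has an invariant mean $\mathfrak m$. For $\gamma\in\Gamma$ we have $r\gamma\in\mathcal B$, so the operators $\Psi(\gamma)=(r^2\gamma)(T)$ are uniformly bounded. Define a bounded $G\ge0$ by
$$[x,y]=(Gx,y)=\mathfrak m\big(\gamma\mapsto(\Psi(\gamma)x,\Psi(\gamma)y)\big).$$

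For regular $\Delta$,
$$\Psi(\gamma)c(T)=\Psi(\gamma c),\qquad \Psi(\gamma)(I-2E(\Delta))=\Psi\big(\gamma(1-2\cdot1_\Delta)\big).$$
So $c(T)$ and the involution $I-2E(\Delta)$ preserve the form. The first fact gives $[Rx,y]=[x,(T-\bar\mu)^{-1}y]$, so $(T,G)$ is a symmetric system. The second shows that $E(\Delta)$ is symmetric for the form.

For $x\in E(\Delta)X$ we have $x=(1_\Delta\bar\gamma r^{-2})(T)\Psi(\gamma)x$. By (2), $\|x\|\le Cw_\Delta^{-3}\|\Psi(\gamma)x\|$ for all $\gamma$. Averaging gives (4) with $M=6$ and all signs positive. The proof of (D) above used only the calculus, the symmetry of $E(\Delta)$ and (4). Hence (D) holds. ∎

## 5. Proof of Theorem 3

We use [ADP, Proposition 3.1 and Corollary 3.5]: if $A,G$ are selfadjoint and $\rho(AG),\rho(GA)$ are non-empty, then $T=AG$ is closed and densely defined, $T^*=GA$, and $\sigma(T)$ is symmetric about $\mathbb R$.

Thus $(T,G)$ is a symmetric system, and (P) holds with $\kappa=0$. Choose a non-real $\mu\in\rho(T)$ with $p(\mu)\ne0$.

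The operator $R^*=(GA-\bar\mu)^{-1}$ maps into $\operatorname{dom}A$, so $AR^*$ is bounded by the closed graph theorem. From $(RAy,x)=(y,AR^*x)$ we get
$$\|RAy\|\le C\|y\|\qquad(y\in\operatorname{dom}A). \tag{11}$$
Taking $y=Gx$ gives (D) with $q(t)=t$ and $n=1$. If $d$ is odd, Theorem 1 gives $Q=tp$ and $N=d+2$, as claimed.

If $d$ is even, Theorem 1 gives only $N=d+3$. We gain one order from the symmetry of $A$. Here $2a=d+2$, so $f=t(t-\mu)s$ belongs to $\mathcal R$. The operator $P=Gs(T)$ maps into $\operatorname{dom}A$, and $AP=Ts(T)=f(T)R$. For $y\in\operatorname{dom}A$, (11) gives
$$\|UAy\|^2=(PAy,Ay)=(APAy,y)=(f(T)RAy,y)\le C\|y\|^2.$$
Hence, for every $x$,
$$|(APx,y)|=|(Px,Ay)|=|(Ux,UAy)|\le C\|Ux\|\,\|y\|.$$
As $\operatorname{dom}A$ is dense, $\|Ts(T)x\|\le C\|Ux\|$. For $Q=tp$ and $N=d+2$ we have $r=c^a\,ts$. So (7) holds, and Proposition 8 applies. ∎

## 6. Proof of Theorem 4

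Put $Q=tp$. Let $p_d$ be the leading coefficient of $p$ and $\varepsilon$ its sign. Choose $L\ge1$ with $Z\subset\{|z|<L\}$. We use two families of matrices.

**Blocks for the bounded region.** For $\lambda\in[-L,L]$ put $Q_\lambda=(t-\lambda)Q$. Give $H_\lambda=\mathbb C[t]/(Q_\lambda)$ the orthonormal basis $1,t,\dots,t^{d+1}$. Let $T_\lambda$ be multiplication by $t$, and let $\tau(f)$ be the coordinate of $f\in H_\lambda$ along $t^{d+1}$. Define $B_\lambda$ by
$$(B_\lambda f,g)=\varepsilon\,\tau(fg^\#).$$
Its matrix $(\varepsilon\tau(t^{i+j}))_{0\le i,j\le d+1}$ is real and symmetric. The entries are polynomials in $\lambda$; they vanish for $i+j<d+1$ and equal $\varepsilon$ for $i+j=d+1$. So $\det B_\lambda=\pm1$. The matrices
$$A_\lambda=B_\lambda^{-1},\qquad G_\lambda=B_\lambda T_\lambda$$
are selfadjoint and uniformly bounded, and $A_\lambda G_\lambda=T_\lambda$. Since $Qh=h(\lambda)Q$ in $H_\lambda$ for every polynomial $h$,
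$$(G_\lambda p(T_\lambda)f,f)=\varepsilon\,\tau(Qff^\#)=|p_d|\,|f(\lambda)|^2\ge0.$$

The spectrum of $T_\lambda$ is $Z\cup\{\lambda\}$. For $z$ outside it,
$$(T_\lambda-z)^{-1}1=-\frac{Q_\lambda(t)-Q_\lambda(z)}{(t-z)\,Q_\lambda(z)}.$$
Taking the top coefficient gives
$$\|(T_\lambda-z)^{-1}\|\ge\frac{|p_d|}{|Q(z)|\,|z-\lambda|}. \tag{12}$$
If $\lambda\notin Z$, the Riesz projection at $\lambda$ is multiplication by $Q/Q(\lambda)$. Its norm is at least $|p_d|/|Q(\lambda)|$.

**Blocks for infinity.** For $\lambda\ge L$ put
$$S_\lambda=\begin{pmatrix}0&\lambda^2\\1&0\end{pmatrix},\qquad\Sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Then $S_\lambda=A'_\lambda G'_\lambda$, where
$$(A'_\lambda,G'_\lambda)=\begin{cases}\big(\varepsilon\Sigma,\ \varepsilon\operatorname{diag}(1,\lambda^2)\big),&d\text{ even},\\ \big(\varepsilon\operatorname{diag}(\lambda^2,1),\ \varepsilon\Sigma\big),&d\text{ odd}.\end{cases}$$
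The eigenvectors $e_\pm=(\pm\lambda,1)^{\mathsf T}$, with eigenvalues $\pm\lambda$, are $G'_\lambda$-orthogonal. The number $(G'_\lambda e_\pm,e_\pm)$ has sign $\varepsilon(\pm1)^d$, which is the sign of $p(\pm\lambda)$. So $G'_\lambda p(S_\lambda)\ge0$. Furthermore,
$$(S_\lambda-z)^{-1}=\frac{S_\lambda+z}{\lambda^2-z^2},\qquad\|(S_\lambda-z)^{-1}\|\ge\frac{\lambda^2}{|\lambda^2-z^2|}. \tag{13}$$
The Riesz projections $\frac12(I\pm S_\lambda/\lambda)$ have norm at least $\lambda/2$.

**The direct sum.** Let $A$ and $G$ be the orthogonal sums of the blocks of both families over all rational $\lambda$ in the respective ranges. They are selfadjoint. On the first family both are bounded, and on the second one of them is unitary. Hence $AG$ and $GA$ are the orthogonal sums of the block products, with maximal domains.

For fixed $z\notin\mathbb R\cup Z$ the block resolvents are uniformly bounded, by compactness of $[-L,L]$ and by (13). So $z\in\rho(AG)$ and, taking adjoints of the blocks, $\bar z\in\rho(GA)$. Positivity holds block by block. Thus (1) holds.

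If $|z|\le L$, let $\lambda\to\operatorname{Re}z$ in (12). This gives
$$\|(AG-z)^{-1}\|\ge\frac{|p_d|}{|Q(z)|\,|\operatorname{Im}z|}\ge\frac{\delta}{w(z)|\operatorname{Im}z|}.$$
If $|z|\ge L$, then $1/w(z)\le C|z|$. Let $\lambda\to|z|$ in (13). Since $\big||z|^2-z^2\big|=2|z|\,|\operatorname{Im}z|$, we get
$$\|(AG-z)^{-1}\|\ge\frac{|z|}{2|\operatorname{Im}z|}\ge\frac{\delta}{w(z)|\operatorname{Im}z|}.$$

Finally, let $\Delta$ be a regular open interval and $\lambda\in\Delta$ rational. Consider the block $T_\lambda$ if $|\lambda|\le L$, and $S_{|\lambda|}$ otherwise. Its other eigenvalues lie outside $\overline\Delta$, because $\overline\Delta$ misses $Z$ and $0\in Z$. By (c), $E(\Delta)$ commutes with the orthogonal projection onto this block, and acts there as the Riesz projection at $\lambda$. So $\|E(\Delta)\|\ge\delta/w(\lambda)$. Take the supremum over $\lambda$. ∎

Step 3 of Proposition 8 uses only the existence of a calculus. So if this operator has a $(Q',N')$-calculus with weight $w'$, then $w'\le Cw$ on $\mathbb C$. This forces $tp$ to divide $Q'$, and $N'>\deg Q'$. No zero of the weight in Theorem 3, including the one at infinity, can be lowered in order.

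## 7. A product beyond the earlier theory

For $k\ge1$ put
$$W_k=\begin{pmatrix}1&-k^2\\0&1\end{pmatrix},\qquad D_k=\operatorname{diag}(k,k+1),$$
$$G_k=k^{-4}W_k^*W_k,\qquad A_k=k^4W_k^{-1}D_k(W_k^*)^{-1}.$$
Then $\|W_k^{\pm1}\|\le2k^2$. The operators $A=\bigoplus A_k$ and $G=\bigoplus G_k$ are selfadjoint and non-negative, and $G$ is bounded. Their product is
$$T=AG=\bigoplus_k T_k,\qquad T_k=W_k^{-1}D_kW_k=\begin{pmatrix}k&k^2\\0&k+1\end{pmatrix}.$$
The upper right entry of $(T_k-z)^{-1}$ is $-k^2/((k-z)(k+1-z))$. Hence $\sigma(T)=\{1,2,\dots\}$. Moreover,
$$\|T_k^{-12}G_k^{-1}\|\le(4k^4\cdot k^{-12})(4k^8)=16.$$
So $\|T^{-12}x\|\le16\|Gx\|$. Thus (D) holds with $q=1$, $n=12$, and (P) holds with $p=1$, $\kappa=0$. Theorem 1 applies.

On the other hand, $\|(T-k-i)^{-1}\|\ge k^2/\sqrt2$. By Theorem 3, this norm is $O(k)$ for every product satisfying (1). Therefore $T$ is not similar to any such product, whatever the factors and the polynomial. In particular, it is not similar to a definitizable selfadjoint operator in a Krein space.
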